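\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}

\title{A short proof that the critical density of the\\
Stochastic Sandpile Model is less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the stochastic sandpile model on $\Z^d$ has
critical density strictly below one for every $d\geq1$. This was shown by
Hoffman, Hu, Richey and Rizzolo (2022) for $d=1$ and by Campailla, Forien and
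Taggi (2024) for $d\geq2$. Our argument is the same in all dimensions. A first
moment computation bounds the probability of any given final configuration by
the inverse of an explicit sum of determinants, and this sum is exponentially
large.
\end{abstract}

\section{Introduction}

Sandpile models were proposed by Bak, Tang and Wiesenfeld \cite{BTW} to explain
how a slowly driven system can become critical without any parameter being
tuned. In the \emph{stochastic sandpile model} (SSM), which goes back to Manna
\cite{Ma}, particles leave crowded sites in pairs and in random directions.
On an infinite lattice, the density of particles decides whether this activity
dies out or lasts forever.

Rolla and Sidoravicius \cite{RS} established this phase transition on $\Z$. The
existence of a fixating phase was then extended to $\Z^d$ in \cite{SiT} and to
vertex-transitive graphs in \cite{CFT}. It is much harder to show that activity
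can persist with less than one particle per site, when there is room for every
particle to rest. Hoffman, Hu, Richey and Rizzolo \cite{HHRR} proved this on
$\Z$. Campailla, Forien and Taggi \cite{CFT} proved it for $d\geq2$. They couple
the SSM with a non-abelian variant of activated random walks, analyse this
variant on the torus by adapting the multiscale scheme of \cite{AFG}, and
transfer the result to $\Z^d$ following \cite{FG}.

In this paper we prove the theorem directly, in all dimensions at once. There
is no auxiliary particle system, no toppling strategy and no induction on
scales. Apart from textbook inequalities, we use only the basic properties of
the Diaconis-Fulton representation and MacMahon's master theorem, both recalled
in Section~\ref{sec-DF}.

\subsection{Definition and main results}

Initially, the sites of the graph carry i.i.d.\ Poisson numbers of particles
with mean $\mu$. A site with two or more particles is \emph{unstable}. It
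\emph{topples} at rate one, which means that two of its particles jump to
independent uniformly chosen neighbours. The system \emph{fixates} if each site
topples finitely many times, and \emph{stays active} otherwise. On an infinite
connected vertex-transitive graph of finite degree, there is a critical density
$\mu_c$ such that, almost surely, the system fixates if $\mu<\mu_c$ and stays
active if $\mu>\mu_c$ \cite{RS}. Our goal is the main theorem of \cite{CFT}.

\begin{theorem}\label{thm-main}
For every $d\geq1$, the SSM on $\Z^d$ has critical density $\mu_c<1$.
\end{theorem}

The proof ends with Section~\ref{sec-main}. In Section~\ref{sec-compl} we also
recover, in a few lines each, two other results of \cite{CFT} (the second with
a better constant). Neither is needed for Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-torus}
Let $d\geq1$ and let $\cT_n$ be the time at which the SSM on $(\Z/n\Z)^d$
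becomes stable. For every $\mu<1$ close enough to $1$, there is $c>0$ such that
$\bbP(\cT_n<e^{cn^d})<e^{-cn^d}$ for all $n\geq1$.
\end{theorem}

\begin{theorem}\label{thm-lower}
On an infinite connected vertex-transitive graph of degree $D\geq2$, we have
$\mu_c\geq(D-1)/(D^3(D+1))$.
\end{theorem}

\subsection{Proof outline}

We stabilise a large box, killing the particles that leave it, and show that
every given final configuration is exponentially unlikely. Since there are few
nearly full configurations, a fraction $\e$ of the sites ends up empty. If
$\mu>1-\e$, a positive fraction of the particles must then leave the box, and
this forces activity.

To bound the probability of ending in a configuration $\xi$, we count all the
odometers, legal or not, which lead to $\xi$ and are even on a certain set $B$.
Their expected number is at most $2^{-|B|}Q$, where $Q$ is the expected number
of odometers with no net effect. On the other hand, if the stabilisation does
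end in $\xi$, then we can append to it any odometer which has no net effect and
is even on $B$. There are $2^{-|B|}Q\,Z(B)$ of these on average, where $Z(B)$ is
a sum of inverse determinants. So $\xi$ has probability at most $1/Z(B)$.
Finally, $Z(B)$ is exponentially large, by Hadamard's inequality and the
divergence of the harmonic series.

Several ingredients have precedents. The union bound over final configurations
is used in \cite{FG,AFG,CFT}, and the parity of the odometer is central in
\cite{RS,PR,HHRR,CFT}. Our lazy steps amount to finding, inside the Poisson
configuration, the uniform parities from the exact sampling theorem of
Campailla and Forien \cite{CF}. Signed kernels like those in
\eqref{eq-signs} appear in \cite{CKSU}, where they give eigenfunctions of the
driven-dissipative chain (see also \cite{Dh}). The link between stacks of
instructions, cycles and determinants is familiar from \cite{CaFo,Wi}.
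Lemma~\ref{lem-least} is a form of the least action principle \cite{BL}.
Lemma~\ref{lem-flow} is the analogue of a criterion of Rolla and Tournier
\cite{RT}, and we prove it with labelled particles in the spirit of \cite{AG}.
As far as we know, the bound by $1/Z(B)$ is new.

\paragraph*{Notation.}
We write $\N_0=\{0,1,\dots\}$ and $|\eta|=\sum_x\eta(x)$, and inequalities
between functions are pointwise. For a matrix $K$, we denote by $\|K\|$ its
$\ell^2$ operator norm and by $K_S$ its principal submatrix indexed by $S$, with
$\det K_\varnothing=1$.

\section{Diaconis-Fulton representation}\label{sec-DF}

\subsection{Stabilisation}

Let $V$ be a finite set. By a \emph{kernel} we mean a symmetric matrix $P$
indexed by $V$, with non-negative entries, row sums at most one and $\|P\|<1$.
A \emph{step} from $x$ goes to $y\in V$ with probability $P(x,y)$. With the
remaining probability it goes to a cemetery $\dagger$, and we set
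$\one_\dagger=0$. For Theorem~\ref{thm-main} we only need simple random walk
killed when it leaves a box.

Let $(\tau^{x,j})_{x\in V,\,j\geq1}$ be independent \emph{instructions}, where
$\tau^{x,j}$ is a step from $x$. An \emph{odometer} is any $m\in\N_0^V$. Using
the first $m(x)$ instructions at each site $x$ changes the configuration by
\[
\Delta_m=\sum_{x\in V}\sum_{j=1}^{m(x)}\big(\one_{\tau^{x,j}}-\one_x\big)\in\Z^V.
\]
Let $\eta\in\N_0^V$ be an initial configuration, independent of the
instructions. We \emph{stabilise} it by toppling unstable sites as long as there
are any, each toppling using the next two instructions at its site. This stops
almost surely, because $\|P\|<1$. Let $u(x)$ be the number of instructions used
at $x$. By the abelian property \cite[Lemma 2]{RS}, $u$ does not depend on the
order of the topplings. It is \emph{even at every site}, and the final
configuration is $\eta_\infty=\eta+\Delta_u\in\{0,1\}^V$.

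Let $\cF_m$ be the $\sigma$-field generated by $\eta$ and the instructions
$\tau^{x,j}$ with $j\leq m(x)$. Then $\{u=m\}\in\cF_m$. Since the later
instructions are fresh, for all fixed $m,k\in\N_0^V$ and $A\in\cF_m$ we have
\begin{equation}\label{eq-markov}
\bbP\big(A,\ \Delta_{m+k}=\Delta_m\big)=\bbP(A)\,w(k),
\qquad\text{where }w(k)=\bbP(\Delta_k=0).
\end{equation}

\subsection{Fixation and the odometer}

On an infinite vertex-transitive graph, take instructions which point to
uniform neighbours and an i.i.d.\ Poisson initial configuration. Let $u_V$ be
the odometer which stabilises the finite set $V$, particles being killed when
they leave $V$. We use the following standard facts.

\begin{lemma}[Lemmas 3 and 4 in \cite{RS}]\label{lem-RS}
The odometer $u_V$ is non-decreasing in $V$. With $u_\infty=\sup_Vu_V$, for any
site $o$ we have
$\bbP(\text{the system fixates})=\bbP(u_\infty(o)<\infty)\in\{0,1\}$.
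\end{lemma}

\subsection{Odometers with no net effect}

MacMahon's master theorem \cite{Mac} (see also \cite{CaFo}) states that, for any
square matrix $P$ and any $k\in\N_0^V$, the coefficient of $\prod_xz_x^{k(x)}$
in $\prod_x\big(\sum_yP(x,y)z_y\big)^{k(x)}$ equals the coefficient of
$\prod_xt_x^{k(x)}$ in $1/\det(I-\operatorname{diag}(t)P)$.

For a kernel $P$, the first coefficient is exactly $w(k)$. Indeed,
$\Delta_k=0$ means that, among the instructions used, exactly $k(y)$ point to
each $y\in V$, and so none points to $\dagger$. Hence
\begin{equation}\label{eq-macmahon}
\sum_{k\in\N_0^V}w(k)\prod_{x\in V}t_x^{k(x)}
=\frac1{\det\big(I-\operatorname{diag}(t)P\big)}.
\end{equation}
The series converges absolutely when $\max_x|t_x|\leq1$, because the right-hand
side is holomorphic on the larger polydisc $\max_x|t_x|<1/\|P\|$. In particular,
\[
Q:=\sum_kw(k)=\frac1{\det(I-P)}<\infty.
\]

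\section{Anticoncentration of the final configuration}

Given a kernel $P$ and a set $B\subset V$, define
\[
G=(I-P)^{-1},\qquad K=(I+P)G=2G-I,\qquad Z(B)=\sum_{S\subset B}\frac1{\det K_S}.
\]
The matrix $K$ is symmetric and positive definite, since the spectrum of $P$
lies in $(-1,1)$. So all the terms of $Z(B)$ are positive.

A \emph{lazy step} from $x$ stays at $x$ with probability $1/2$, and is a step
from $x$ otherwise. Theorem~\ref{thm-main} rests on the next two propositions.

\begin{proposition}\label{prop-atom}
Fix $B\subset V$ and $\chi\in\N_0^V$. Let $\eta=\chi+\sum_{x\in B}\one_{Y_x}$,
where the $Y_x$ are independent and $Y_x$ is a lazy step from $x$. Then, for
every $\xi\in\{0,1\}^V$,
\[
\bbP(\eta_\infty=\xi)\leq\frac1{Z(B)}.
\]
\end{proposition}

For $p>0$, we call $P$ a \emph{$p$-kernel} if the sites of $V$ can be numbered
$1,\dots,N$ so that $P(x,x+1)\geq p$ for all $x<N$.

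\begin{proposition}\label{prop-Z}
For every $p>0$ there exist $c>0$ and $N_0$ such that, for every $p$-kernel on
$N\geq N_0$ sites and every $B\subset V$ with $|B|\geq N/3$,
\[
Z(B)\geq(1-\|P\|)\,e^{cN}.
\]
\end{proposition}

\section{Counting odometers: proof of Proposition~\ref{prop-atom}}

We first show that no net effect is produced by more odometers, on average, than
the zero effect.

\begin{lemma}\label{lem-least}
For every $v\in\Z^V$, we have $\sum_{m\in\N_0^V}\bbP(\Delta_m=v)\leq Q$.
\end{lemma}

\begin{proof}
Suppose that $\Delta_m=\Delta_{m'}=v$ and let $k=\min(m,m')$. If $k(x)=m(x)$,
then $x$ emits as many particles under $k$ as under $m$ and receives no more, so
$\Delta_k(x)\leq v(x)$. The same holds if $k(x)=m'(x)$. Hence $\Delta_k\leq v$.
On the other hand, $k$ sends no more particles to $\dagger$ than $m$ does, so
$\sum_x\Delta_k(x)\geq\sum_xv(x)$. Therefore $\Delta_k=v$.

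Thus the set $\{m:\Delta_m=v\}$ is closed under minima, and it has a least
element whenever it is non-empty. Let $A_m$ be the event that this least element
is $m$. It says that $\Delta_m=v$ and that no smaller odometer has this
property, so $A_m\in\cF_m$. These events are disjoint, and \eqref{eq-markov}
gives
\[
\sum_m\bbP(\Delta_m=v)
=\sum_{m,k}\bbP\big(A_m,\ \Delta_{m+k}=\Delta_m\big)
=Q\sum_m\bbP(A_m)\leq Q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-atom}]
Let $\cE$ be the set of odometers which are even at every site of $B$. We bound
from above and from below the quantity
\[
F=\sum_{m\in\cE}\bbP(\eta+\Delta_m=\xi).
\]

\emph{Upper bound.} Let $\theta$ be uniform on $\{0,1\}^B$, independent of the
instructions, and extended by zero outside $B$. Fix $m$. Then
$\one_B+\Delta_{m+\theta}-\Delta_m=\sum_{x\in B}\one_{Y'_x}$, where $Y'_x=x$ if
$\theta(x)=0$ and $Y'_x=\tau^{x,m(x)+1}$ if $\theta(x)=1$. The $Y'_x$ are
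independent lazy steps, and they are independent of $\Delta_m$. Hence
$\eta+\Delta_m$ has the same law as $\chi+\one_B+\Delta_{m+\theta}$. Now every
odometer is, in exactly one way, the sum of an element of $\cE$ and an element
of $\{0,1\}^B$. So, by Lemma~\ref{lem-least},
\begin{equation}\label{eq-upper}
F=2^{-|B|}\sum_{m\in\N_0^V}\bbP\big(\Delta_m=\xi-\chi-\one_B\big)\leq2^{-|B|}Q.
\end{equation}

\emph{Lower bound.} Recall that $u\in\cE$. If $\eta_\infty=\xi$, then each
$k\in\cE$ with $\Delta_{u+k}=\Delta_u$ gives an odometer $u+k\in\cE$ which turns
$\eta$ into $\xi$. By \eqref{eq-markov},
\begin{equation}\label{eq-lower}
F\geq\sum_{m,k\in\cE}\bbP\big(u=m,\ \eta_\infty=\xi,\ \Delta_{m+k}=\Delta_m\big)
=\bbP(\eta_\infty=\xi)\sum_{k\in\cE}w(k).
\end{equation}
To compute the last sum, let $\sigma_S$ be the diagonal matrix with entries $-1$
on $S$ and $1$ elsewhere. Since
$\one_{\{k\in\cE\}}=2^{-|B|}\sum_{S\subset B}\prod_{x\in S}(-1)^{k(x)}$, formula
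\eqref{eq-macmahon} yields
\begin{equation}\label{eq-signs}
\sum_{k\in\cE}w(k)=2^{-|B|}\sum_{S\subset B}\frac1{\det(I-\sigma_SP)}.
\end{equation}
The rows of $(I-\sigma_SP)G$ indexed by $S$ are those of $K$, and its other rows
are those of $I$. Its determinant is therefore $\det K_S$. As $\det G=Q$, the
sum \eqref{eq-signs} equals $2^{-|B|}Q\,Z(B)$. Comparing \eqref{eq-upper} with
\eqref{eq-lower}, we get $\bbP(\eta_\infty=\xi)\,Z(B)\leq1$.
\end{proof}

\section{The sum of determinants: proof of Proposition~\ref{prop-Z}}

In this section $V=\{1,\dots,N\}$ and $P(x,x+1)\geq p$ for all $x<N$.

\begin{lemma}\label{lem-gaps}
For $S=\{s_1<\dots<s_r\}\subset V$, with $s_0=0$, we have
\[
\det K_S\leq\frac1{1-\|P\|}\prod_{i=1}^r\frac{2(s_i-s_{i-1})}p.
\]
\end{lemma}

\begin{proof}
Let $e_1=\one_{s_1}$ and $e_i=\one_{s_i}-\one_{s_{i-1}}$ for $2\leq i\leq r$.
This change of basis has determinant one. Hadamard's inequality for positive
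definite matrices and the identity $K=2G-I$ give
\[
\det K_S=\det\big(\langle e_i,Ke_j\rangle\big)_{i,j\leq r}
\leq\prod_{i=1}^r\langle e_i,Ke_i\rangle
\leq\prod_{i=1}^r2\langle e_i,Ge_i\rangle.
\]
For $i=1$ we use $\langle e_1,Ge_1\rangle\leq1/(1-\|P\|)$ and $s_1/p\geq1$. For
$i\geq2$ we use the usual bound on an effective resistance by a path. Namely,
let $f=Ge_i$ and $\rho=\langle e_i,Ge_i\rangle=f(s_i)-f(s_{i-1})$. Since $P$ is
symmetric with row sums at most one,
\[
\rho=\langle f,(I-P)f\rangle
\geq\sum_{x<y}P(x,y)\big(f(y)-f(x)\big)^2
\geq p\sum_{x=s_{i-1}}^{s_i-1}\big(f(x+1)-f(x)\big)^2
\geq\frac{p\,\rho^2}{s_i-s_{i-1}},
\]
by the Cauchy--Schwarz inequality. Hence $\rho\leq(s_i-s_{i-1})/p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-Z}]
Choose an integer $L$ such that $H=\sum_{k=1}^L1/k\geq512e/p^2$, and assume that
$N\geq24L$. Let $b_1<b_2<\cdots$ be the points of $B$ and let $b_0=0$. Starting
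from the left, form $q=\lfloor|B|/(2L)\rfloor\geq N/(8L)$ groups of $2L$
consecutive points of $B$. Put $\ell_j=b_{2Lj}-b_{2L(j-1)}$ for $1\leq j\leq q$,
and $\ell_0=0$. Note that $\sum_j\ell_j\leq N$.

Let $x_1<\dots<x_{2L}$ be the $j$-th group. For $1\leq k\leq L$ we have
$\sum_{i=1}^L(x_{i+k}-x_i)\leq k\ell_j$, because each gap $x_{a+1}-x_a$ is
counted at most $k$ times. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-pairs}
\sum_{1\leq a<a'\leq2L}\frac1{x_{a'}-x_a}
\geq\sum_{k=1}^L\sum_{i=1}^L\frac1{x_{i+k}-x_i}
\geq\sum_{k=1}^L\frac{L^2}{k\ell_j}=\frac{L^2H}{\ell_j}.
\end{equation}

We keep in $Z(B)$ only the sets $S$ made of exactly two points from each group.
For such a set, the gap which precedes its first point in group $j$ is at most
$\ell_{j-1}+\ell_j$. Lemma~\ref{lem-gaps}, then \eqref{eq-pairs}, then the
inequality of arithmetic and geometric means give
\[
\frac{Z(B)}{1-\|P\|}
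\geq\prod_{j=1}^q\frac{p^2L^2H}{4\,\ell_j(\ell_{j-1}+\ell_j)}
\geq\bigg(\frac{p^2L^2H}{4\,(N/q)(2N/q)}\bigg)^q
\geq\bigg(\frac{p^2H}{512}\bigg)^q\geq e^{N/(8L)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

\subsection{A positive density of empty sites}

\begin{lemma}\label{lem-holes}
For every $p>0$ there exist $\e\in(0,1/2)$ and $N_1$ such that, for every
$p$-kernel on $N\geq N_1$ sites, if $\eta$ is i.i.d.\ Poisson with mean
$\mu\geq1/2$, then
\[
\bbP\big(|\eta_\infty|\geq(1-\e)N\big)\leq\frac{e^{-\e N}}{1-\|P\|}.
\]
\end{lemma}

\begin{proof}
We generate $\eta$ as follows. Take an i.i.d.\ Poisson configuration $\zeta$
with mean $\mu$, and let each of its particles make an independent lazy step.
This produces independent Poisson numbers of particles, with mean
$\frac\mu2(1+\sum_xP(x,y))\leq\mu$ at $y$. Then add independent Poisson numbers
of particles to bring all the means up to $\mu$.

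Let $B=\{x:\zeta(x)\geq1\}$ and single out one particle of $\zeta$ at each site
of $B$. Conditionally on $\zeta$, on the added particles and on the lazy steps
of the particles not singled out, $\eta$ has the form required by
Proposition~\ref{prop-atom}. If $|B|\geq N/3$, then by Proposition~\ref{prop-Z}
each final configuration has conditional probability at most
$e^{-cN}/(1-\|P\|)$.

The sites belong to $B$ independently, with probability
$1-e^{-\mu}>0.39$, so $\bbP(|B|<N/3)\leq e^{-N/200}$ by Hoeffding's inequality.
Moreover, for $\e\leq1/2$, at most $e^{\psi(\e)N}$ elements $\xi$ of $\{0,1\}^V$
satisfy $|\xi|\geq(1-\e)N$, where $\psi(\e)=-\e\ln\e-(1-\e)\ln(1-\e)$. Hence
\[
\bbP\big(|\eta_\infty|\geq(1-\e)N\big)
\leq e^{-N/200}+\frac{e^{(\psi(\e)-c)N}}{1-\|P\|}.
\]
It suffices to choose $\e<1/200$ with $\psi(\e)+\e<c$, and then $N_1$ large.
\end{proof}

\subsection{The flow out of a box}

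Consider the SSM on $\Z^d$. Let $M_n$ be the number of particles which leave
$\Lambda_n=\{1,\dots,n\}^d$ during the stabilisation of this box.

\begin{lemma}\label{lem-flow}
If $\mu\leq1$ and the system almost surely fixates, then $\bbE M_n=o(n^d)$.
\end{lemma}

\begin{proof}
Write $u=u_{\Lambda_n}$ and $\delta(R)=\bbP(u_\infty(0)>R)$. By
Lemma~\ref{lem-RS} and translation invariance, $\delta(R)\to0$ as $R\to\infty$,
and $\bbP(u(x)>R)\leq\delta(R)$ for all $n$ and $x$.

Label the particles which start in $\Lambda_n$, and give each of them an
independent simple random walk on $\Z^d$ started at its position. Stabilise the
box by always toppling the first unstable site in some fixed order, and moving
its two particles with the lowest labels one step along their own walks. Each
step used is uniform and independent of the past, so this construction does not
change the law of $(u,M_n)$.

Fix an integer $T\geq1$. Let $W(x)$ be the total number of visits to $x$ by all
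these walks at their times $0,\dots,T-1$, whether or not the particles get that
far. It is a sum of $T$ Poisson variables with means at most $\mu\leq1$, so
$\bbE[W(x)^2]\leq2T^2$ by Minkowski's inequality. Let $M'_n$ be the number of
particles which start at distance less than $T$ from the complement of
$\Lambda_n$, so that $\bbE M'_n\leq2dTn^{d-1}$.

Any other particle which leaves the box makes at least $T$ jumps. Count the
first $T$ jumps of each such particle. At most $\min(u(x),W(x))$ of these jumps
start from $x$, whence
\[
T(M_n-M'_n)\leq\sum_{x\in\Lambda_n}\min\big(u(x),W(x)\big)
\leq\sum_{x\in\Lambda_n}\big(R+W(x)\one_{\{u(x)>R\}}\big).
\]
Taking expectations and using the Cauchy--Schwarz inequality, we obtain
\[
\limsup_{n\to\infty}\frac{\bbE M_n}{n^d}\leq\frac RT+\sqrt{2\delta(R)}.
\]
Now let $T\to\infty$, and then $R\to\infty$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm-main}}

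Let $P$ be the kernel of simple random walk killed when it leaves $\Lambda_n$.
The box has a Hamiltonian path, obtained by sweeping it back and forth, so $P$
is a $p$-kernel with $p=1/(2d)$. Its norm is $\cos(\pi/(n+1))$, so
$1/(1-\|P\|)=O(n^2)$. With $\e$ given by Lemma~\ref{lem-holes} and
$\mu\in(1-\e,1]$, we get $\bbE|\eta_\infty|\leq(1-\e+o(1))n^d$. Therefore
\[
\bbE M_n=\mu n^d-\bbE|\eta_\infty|\geq\big(\mu-(1-\e)-o(1)\big)n^d.
\]
By Lemma~\ref{lem-flow}, the system does not almost surely fixate at density
$\mu$. Hence $\mu_c\leq1-\e$.\qed

\section{Proofs of Theorems~\ref{thm-torus} and~\ref{thm-lower}}\label{sec-compl}

In both proofs we kill the moving particle at each jump, independently, with a
small probability $1-s$.

\begin{proof}[Proof of Theorem~\ref{thm-torus}]
Let $\e$ be given by Lemma~\ref{lem-holes} for $p=1/(4d)$. Take $\mu>1-\e$,
$N=n^d$ large, $s=1-e^{-\e N/2}$ and $j=e^{\e N/4}$. The kernel $P$ of the
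killed walk on the torus is a $p$-kernel with $\|P\|=s$.

Let $J\leq\infty$ be the total number of jumps in the model without killing.
Couple the two models so that they agree until the first killing. If $J\leq j$
and none of the first $\lfloor j\rfloor$ jumps is a killing, then the killed
model ends with $|\eta_\infty|=|\eta|$. By Lemma~\ref{lem-holes},
\[
\bbP(J\leq j)\leq\bbP\big(|\eta|<(1-\e)N\big)+j(1-s)+\frac{e^{-\e N}}{1-s},
\]
and each of these terms is exponentially small in $N$. Jumps occur at a mean
rate of at most $2N$, so $\bbP(\cT_n<t,\ J>j)\leq2Nt/j$ by Markov's inequality.
Taking $t=e^{\e N/8}$ proves the claim for large $n$. Decreasing $c$ covers the
remaining $n$, since $\bbP(\cT_n=\infty)\geq\bbP(|\eta|>N)>0$.
\end{proof}

The second paragraph of the next proof is the weak stabilisation argument of
\cite{CFT}, which adapts an idea of \cite{StT}. The killing replaces the ghost
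particles and Green's function estimates used in \cite{CFT}.

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Suppose that the system stays active at density $\mu$. Fix $s<1$. Let $u^s_V$
and $\eta^s_V$ be the odometer and the final configuration of the killed model
in a finite set $V$, and let $g_V=\bbE u^s_V$, extended by zero. This is finite,
as a particle makes at most $1/(1-s)$ jumps on average. For $x\in V$,
\[
0\leq\bbE\eta^s_V(x)=\mu-g_V(x)+\frac sD\sum_{y\sim x}g_V(y).
\]
At a maximum of $g_V$, this gives $g_V\leq\mu/(1-s)$. By monotonicity and
transitivity, $g_V$ increases to a finite constant $g$ as $V$ exhausts the
graph. Hence $\bbE\eta^s_V(x)\to\mu-(1-s)g\leq\mu$.

Let $U\subset V$ consist of a site $o$ and its neighbours. Topple sites of $U$
only when $V\setminus U$ is stable. A toppling can then empty $U$ only when
$V\setminus U$ is stable and $U$ holds exactly two particles, on the same site.
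If this situation never arises and $u^s_V(o)>0$, then $U$ is occupied at the
end. If it does arise, then from its first occurrence, with probability at least
$s^4(D-1)/D^3$, the two particles jump to $o$ (unless they are already there)
and then to distinct neighbours of $o$, which ends the stabilisation. Thus
\[
\sum_{x\in U}\bbE\eta^s_V(x)\geq s^4\,\frac{D-1}{D^3}\,\bbP\big(u^s_V(o)>0\big).
\]
Letting $V$ grow, we get $(D+1)\mu\geq s^4(D-1)D^{-3}\,\bbP(u^s_{V_0}(o)>0)$ for
every finite $V_0\ni o$. Now let $s\to1$, and then let $V_0$ exhaust the graph.
The last probability tends to $1$ by Lemma~\ref{lem-RS}.
\end{proof}

\end{document}
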